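# A Shorter Proof of Full Abstraction for Explicit Resource Management in Channel-Based Concurrency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francalanza, DeVries and Hennessy define an amortised typed bisimilarity for a π-calculus with explicit allocation and deallocation, and state that it coincides with a contextual efficiency preorder. We give a shorter, self-contained proof that needs neither a contextuality theorem for labelled transitions nor an extrusion lemma. The published statement needs one correction: completeness fails when a channel can be sent on itself. We prove soundness as published, and completeness as published for all environments whose types exclude this possibility. With one transition rule amended, we prove full abstraction for all environments. Every result preserves the amortisation credit exactly.

## 1. Introduction

We revisit the full abstraction theorem of [4] for the resource π-calculus. In this calculus channels are allocated and freed at a cost, and a substructural type system records who may use them.

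### 1.1. Scenario:

Two systems are compared under an environment Γ, which lists the permissions of an observer, and a credit $n\in\mathbb N$, which bounds how much the first may overspend. The preorder $\sqsubseteq^n_{\rm beh}$ makes the comparison by running the systems in well-typed contexts. The bisimilarity $\sqsubseteq^n_{\rm bis}$ makes it by a game on labelled transitions. The Soundness and Completeness theorems of [4, Section 5] together assert that the two coincide.

That proof rests on some twenty auxiliary results. For soundness, it shows that bisimilarity composed with a context is again a labelled bisimulation. For completeness, it defines each action by a test, and then removes the residue of the test by a second coinduction, the Extrusion Lemma.

### 1.2. Main Challenges:

Three observations shorten the argument.

- Memory contents and private names can be dealt with once, at the start.
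- The observer's own moves can be answered without moving the process. Soundness then needs only an analysis of reductions.
- The residue of a test need not be removed. It can supply the observer's names to the next test.

Two further points need care, because the observer of the game can do things that a context cannot. It can *merge* permissions obtained separately, which a counting argument shows to be harmless. It can also *recognise* a name after spending its last permission for that name, which invalidates the published statement. Let $\sqsubseteq_{\rm bis+}$ be bisimilarity with the second ability removed (Definition 4.2).

**Main Theorem.** *For every environment Γ and credit $n$:*

1. *$\sqsubseteq^n_{\rm bis}$ implies $\sqsubseteq^n_{\rm beh}$;*
2. *$\sqsubseteq^n_{\rm bis+}$ and $\sqsubseteq^n_{\rm beh}$ coincide;*
3. *$\sqsubseteq^n_{\rm bis}$ and $\sqsubseteq^n_{\rm beh}$ coincide if Γ is plain (Definition 6.2).*

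*The hypothesis in (3) cannot be dropped.*

Environments without recursive types are plain. So are those of the client and buffer examples of [4], for plain value types. The calculus, its type system and $\sqsubseteq_{\rm beh}$ are unchanged, and no lemma of [4] is assumed.

### 1.3. Paper Structure:

Section 2 recalls the language, and Section 3 illustrates the two difficulties. Section 4 presents the bisimilarities. Section 5 proves (1) and (2). Section 6 gives the counterexample and proves (3). Sections 7 and 8 discuss related work and conclude.

## 2. The Language

Identifiers $u,v$ are channel names $c,d,\dots$ or channel variables $x,y,\dots$, and $w$ ranges over process variables. Processes are

$$P ::= u!\vec v.P \mid u?\vec x.P \mid \mathsf{nil} \mid \mathsf{if}\ u=v\ \mathsf{then}\ P\ \mathsf{else}\ P \mid \mathsf{rec}\,w.P \mid w \mid P\parallel P \mid \mathsf{alloc}\,x.P \mid \mathsf{free}\,u.P .$$

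We omit empty tuples and a trailing $\mathsf{nil}$. Structural equivalence $\equiv$ makes $\parallel$ associative and commutative with unit $\mathsf{nil}$.

A *system* $M\triangleright P$ pairs a finite set of allocated names with a closed process. The notation $M,c$ presupposes $c\notin M$. Costed reduction is generated by the following rules, closed under $\equiv$ and parallel composition:

$$\begin{array}{rcll}
M\triangleright c!\vec d.P\parallel c?\vec x.Q &\to_0& M\triangleright P\parallel Q\{\vec d/\vec x\} & (c\in M)\\
M\triangleright \mathsf{if}\ c=c\ \mathsf{then}\ P\ \mathsf{else}\ Q &\to_0& M\triangleright P & (c\in M)\\
M\triangleright \mathsf{if}\ c=d\ \mathsf{then}\ P\ \mathsf{else}\ Q &\to_0& M\triangleright Q & (c\ne d;\ c,d\in M)\\
M\triangleright \mathsf{rec}\,w.P &\to_0& M\triangleright P\{\mathsf{rec}\,w.P/w\}\\
M\triangleright \mathsf{alloc}\,x.P &\to_{+1}& M,c\triangleright P\{c/x\}\\
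M,c\triangleright \mathsf{free}\,c.P &\to_{-1}& M\triangleright P
\end{array}$$

We write $\Rightarrow_k$ for a possibly empty sequence of reductions of total cost $k$.

Channel types are closed, contractive recursive types, identified up to unfolding. Each therefore has the form $[\vec U]^a$, with *object types* $\vec U$ and an attribute $a$. The attribute is $\omega$ (unrestricted), $1$ (affine) or $(\bullet,i)$ (unique after $i$ uses), and $\bullet$ abbreviates $(\bullet,0)$. Process variables have type $\mathsf{proc}$.

Environments are finite multisets of assumptions. The assumption $u:[\vec U]^{a-1}$ is absent if $a=1$ and is $u:[\vec U]^\omega$ if $a=\omega$. It is $u:[\vec U]^{(\bullet,i)}$ if $a=(\bullet,i+1)$, and is undefined if $a=\bullet$.

The preorder $\prec$ on environments is generated by these steps:

- *splitting* $u:T$ into $u:T_1,u:T_2$, and conversely *joining*, where either $T=T_1=T_2$ is unrestricted or $\mathsf{proc}$, or $T=[\vec U]^{(\bullet,i)}$, $T_1=[\vec U]^1$ and $T_2=[\vec U]^{(\bullet,i+1)}$;
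- *weakening*, which deletes an assumption;
- *subtyping* of attributes, by $(\bullet,i)<:(\bullet,i+1)$ and $(\bullet,i)<:\omega<:1$;
- *revision* of $u:[\vec U]^\bullet$ to $u:[\vec U']^\bullet$.

The typing rules follow, where $\Delta^\omega$ contains only unrestricted assumptions and bound variables are fresh.

$$\frac{\Delta,u:[\vec U]^{a-1}\vdash P}{\Delta,u:[\vec U]^a,\vec v:\vec U\vdash u!\vec v.P}\qquad
\frac{\Delta,u:[\vec U]^{a-1},\vec x:\vec U\vdash P}{\Delta,u:[\vec U]^a\vdash u?\vec x.P}\qquad
\frac{\Delta_1\vdash P\quad\Delta_2\vdash Q}{\Delta_1,\Delta_2\vdash P\parallel Q}$$

$$\frac{u,v\in\operatorname{dom}\Delta\quad\Delta\vdash P\quad\Delta\vdash Q}{\Delta\vdash\mathsf{if}\ u=v\ \mathsf{then}\ P\ \mathsf{else}\ Q}\qquad
\frac{\Delta,x:[\vec U]^\bullet\vdash P}{\Delta\vdash\mathsf{alloc}\,x.P}\qquad
\frac{\Delta\vdash P}{\Delta,u:[\vec U]^\bullet\vdash\mathsf{free}\,u.P}$$

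$$\frac{\Delta^\omega,w:\mathsf{proc}\vdash P}{\Delta^\omega\vdash\mathsf{rec}\,w.P}\qquad
\frac{}{w:\mathsf{proc}\vdash w}\qquad
\frac{}{\emptyset\vdash\mathsf{nil}}\qquad
\frac{\Delta\prec\Delta'\quad\Delta'\vdash P}{\Delta\vdash P}$$

Every derivation ends with the rule for the outermost constructor, followed by uses of $\prec$. Moreover, $\prec$ is preserved by adding assumptions to both sides. Hence, after a use of $\prec$, an environment exhibits the assumptions required by each unguarded prefix of the process. We call this *inversion*.

An environment is *consistent* if it is obtained by $\prec$ from one with at most one assumption per identifier. The next two lemmas are basic facts about this type system, which is due to [3].

**Lemma 2.1 (Typing).** *If $\Delta\vdash P$, every name in $P$ is in $\operatorname{dom}\Delta$. Typing is preserved by $\equiv$, by unfolding a recursion, and by substituting names for identifiers throughout a judgement.*

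*Proof.* The first claim holds by induction, since $\prec$ never enlarges a domain. For $\equiv$, use inversion. Substitution maps rule instances to rule instances, since no rule requires free identifiers to be distinct.

For unfolding, take the derivation of $\Delta^\omega,w:\mathsf{proc}\vdash P$. Replace each assumption $w:\mathsf{proc}$ by a copy of $\Delta^\omega$, which splits, joins and weakens in the same way. Replace each leaf for $w$ by the derivation for $\mathsf{rec}\,w.P$, and finish with $\Delta^\omega\prec\Delta^\omega,\Delta^\omega$. ∎

**Lemma 2.2 (Consistency).** *An environment on names is consistent if and only if, for each name, its assumptions have the same object types and either*

- *none of them is unique, or*
- *one has attribute $(\bullet,i)$, and the others are affine and at most $i$ in number.*

*In particular, if $c:[\vec U]^a$ and $c:[\vec U']^b$ are two assumptions of a consistent environment, then $\vec U=\vec U'$, both decrements are defined, and*

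$$c:[\vec U]^a,\ c:[\vec U]^b\ \prec\ c:[\vec U]^{a-1},\ c:[\vec U]^{b-1}.$$

*Proof.* A single assumption satisfies the condition, and each step of $\prec$ preserves it. Conversely, every such collection arises from $c:[\vec U]^\bullet$ by splitting and subtyping. The last display is a join if $a$ or $b$ is unique, and follows by weakening otherwise. ∎

## 3. A Case Study

**Example 3.1 (A channel sent on itself).** Let $U=\mu X.[X]^1$, so that $U=[U]^1$. Consider $c!c$ and $c!d$, with an observer holding only $c:U$. A context can receive the message, but doing so spends its only permission for $c$. It then cannot compare the received name with $c$. The transition labels, on the other hand, tell the two messages apart.

**Example 3.2 (Merging permissions).** An observer holding $d:[\,]^{(\bullet,3)}$ receives $d$ again at type $[\,]^1$. In the game, it may join the two assumptions into $d:[\,]^{(\bullet,2)}$.

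A context receives the second permission in a variable $y$. It cannot join assumptions on $y$ and $d$, even after a successful comparison. It can lower the index by communicating with itself, as in $y!\parallel d?.R$. But the observed process may still hold two affine permissions for $d$, and may intercept both prefixes by running $d?.d!$. Completeness requires ruling out this response.

## 4. A Cost-Based Preorder

**Definition 4.1 (Configuration).** The triple $\Gamma\triangleleft M\triangleright P$ is a *configuration* if there is a Δ such that $\Delta\vdash P$, the environment $\Gamma,\Delta$ is consistent, and $\operatorname{dom}(\Gamma,\Delta)\subseteq M$. Names outside $\operatorname{dom}\Gamma$ are *private*.

### 4.1. Labelled Transition System

With processes read up to $\equiv$, the transitions of [4] are as follows.

$$\begin{array}{llcl}
\text{Tau}&\Gamma\triangleleft S&\xrightarrow{\tau}_k&\Gamma\triangleleft S'\qquad\text{if }S\to_kS'\\
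\text{Env}&\Gamma\triangleleft S&\xrightarrow{\sf env}_0&\Gamma'\triangleleft S\qquad\text{if }\Gamma\prec\Gamma'\\
\text{Alloc}&\Gamma\triangleleft M\triangleright P&\xrightarrow{\sf alloc}_{+1}&\Gamma,c:[\vec U]^\bullet\triangleleft M,c\triangleright P\\
\text{Free}&\Gamma,c:[\vec U]^\bullet\triangleleft M,c\triangleright P&\xrightarrow{{\sf free}\,c}_{-1}&\Gamma\triangleleft M\triangleright P\\
\text{In}&\Gamma,c:[\vec U]^a,\vec d:\vec U\triangleleft M\triangleright c?\vec x.P\parallel P'&\xrightarrow{c?\vec d}_0&\Gamma,c:[\vec U]^{a-1}\triangleleft M\triangleright P\{\vec d/\vec x\}\parallel P'\\
\text{Out}&\Gamma,c:[\vec U]^a\triangleleft M\triangleright c!\vec d.P\parallel P'&\xrightarrow{c!\vec d}_0&\Gamma,c:[\vec U]^{a-1},\vec d:\vec U\triangleleft M\triangleright P\parallel P'
\end{array}$$

In addition, rule Ren allows any transition to begin by applying to the system a permutation that fixes every name of the observer's environment. We call Env, Alloc and Free *observer moves*.

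This presentation only unwinds the rules of [4]. Their parallel rules locate a prefix, and their silent axioms are the reduction axioms. Their communication rule allows arbitrary environments in its premises, so it pairs any output and input of the same subject and arity.

**Definition 4.2 (Amended Output).** In Out, let $\Gamma^-=\Gamma,c:[\vec U]^{a-1}$ be the assumptions that the observer keeps. Rule Out⁺ has the same source as Out. For any permutation ρ fixing $\operatorname{dom}\Gamma^-$ pointwise, it has label $c!(\vec d\rho)$, cost $0$ and target

$$\Gamma^-,\vec d\rho:\vec U\ \triangleleft\ (M\triangleright P\parallel P')\rho .$$

Out is the case $\rho=\mathrm{id}$. Ren already provides every such ρ unless the observer has just spent its last assumption for $c$. By Lemma 2.2, $\Gamma^-$ is determined by the label and the source and target environments.

**Lemma 4.3 (Subject Reduction).**

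1. *Suppose $\Delta\vdash P$, with Δ consistent and $\operatorname{dom}\Delta\subseteq M$, and $M\triangleright P\to_kM'\triangleright P'$. Then $\Delta'\vdash P'$, where $\Delta'$ is obtained from Δ by $\prec$ and then, if the step allocates or frees $c$, by adding or removing an assumption $c:[\vec U]^\bullet$.*
2. *Reductions and transitions, including Out⁺, take configurations to configurations.*

*Proof.* (1) Apply inversion to the redex. For a communication, Lemma 2.2 decrements the two assumptions for the subject, and substitution gives the payload's assumptions to the receiver. The other cases follow from the premises of the typing rule and Lemma 2.1.

(2) Consistency of $\Gamma,\Delta$ is preserved by $\prec$ and by adding an assumption for an unallocated name. A freed name has no other assumption, by Lemma 2.2. This covers reductions and observer moves. In an input or output, the two assumptions for the subject are decremented together by Lemma 2.2, and the payload's assumptions change sides. Permutations preserve all the conditions. ∎

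### 4.2. Costed Bisimulation

An *amortised typed relation* is a set of judgements $\Gamma\vDash S\ \mathcal R^n\ T$, where $n\in\mathbb N$ and both $\Gamma\triangleleft S$ and $\Gamma\triangleleft T$ are configurations. A *weak* μ-transition is a μ-transition surrounded by τ-transitions, with the costs added. For $\mu=\tau$ it may be empty.

**Definition 4.4 (Amortised Bisimulation).** Such a relation is a *bisimulation* if the following holds whenever $\Gamma\vDash S\ \mathcal R^n\ T$. Every transition of either side (a *challenge*) has an *answer*: a weak transition of the other side with the same label and target environment $\Gamma'$, whose result satisfies

$$\Gamma'\vDash S'\ \mathcal R^{n+l-k}\ T' .$$

Here $k$ is the cost incurred on the left and $l$ the cost on the right. The largest bisimulation is $\sqsubseteq_{\rm bis}$. With Out⁺ in place of Out, it is $\sqsubseteq_{\rm bis+}$.

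The sides differ only in the sign with which their costs are counted. We therefore usually treat only challenges from the left.

### 4.3. Properties of the Bisimilarities

Two configurations $\Gamma\triangleleft M\triangleright P$ and $\Gamma\triangleleft M'\triangleright P'$ are *alike* if $P'\equiv P\sigma$ for a permutation σ fixing $\operatorname{dom}\Gamma$ pointwise. No relation between $M$ and $M'$ is required.

**Lemma 4.5 (Private Names).** *Alike configurations match each other's reductions and transitions step for step, with equal labels, costs and target environments, and with alike results. Hence both bisimilarities are closed under likeness, and bisimulations need only be checked up to likeness.*

*Proof.* All rules commute with permutations. In a configuration every name in use is allocated, so the memory only restricts the choice of a new name.

For a reduction, fire the corresponding redex. If it allocates, adjust σ to identify the two new names, neither of which occurs in its process or in Γ.

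For a transition, use Ren to turn the second process into the one from which the first configuration fires. The same permutation can move the remaining allocated names away from any name about to be allocated. The same rule then applies. ∎

From now on we omit memories, rename private names silently, and choose new names fresh for everything under discussion. A τ-transition is then simply a reduction, whatever the environment. Costs remain attached to the steps.

**Lemma 4.6 (Observer Moves).** *Let $\sqsubseteq$ be either bisimilarity. If $\Gamma\vDash P\sqsubseteq^nQ$ and an observer move takes Γ to $\Gamma'$, then $\Gamma'\vDash P\sqsubseteq^nQ$.*

*Proof.* Play the move as a challenge on each side. It leaves the processes unchanged and its cost cancels, so we obtain $Q\Rightarrow_lQ'$ and $P\Rightarrow_kP'$ with

$$\Gamma'\vDash P\sqsubseteq^{n+l}Q'\qquad\text{and}\qquad\Gamma'\vDash P'\sqsubseteq^{n-k}Q .$$

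Under $\Gamma'$, answer a challenge of $P$ by running $Q$ to $Q'$ and using the first judgement. Answer a challenge of $Q$ by running $P$ to $P'$ and using the second. In both cases the final credit is the one required when starting from $n$. Thus $\sqsubseteq$ remains a bisimulation when $\Gamma'\vDash P\sqsubseteq^nQ$ is added. ∎

## 5. Characterisation

A configuration has a *barb* on $c$ if $c\in\operatorname{dom}\Gamma$ and its system reduces, in zero or more steps, to one with an unguarded output on $c$.

**Definition 5.1 (Contextual Preorder [4]).** $\sqsubseteq_{\rm beh}$ is the largest amortised typed relation $\mathcal R$ such that $\Gamma\vDash M\triangleright P\ \mathcal R^n\ N\triangleright Q$ implies the following.

- **Barbs.** The two sides have the same barbs.
- **Costs.** A reduction of either side is matched by zero or more reductions of the other. The results are related at credit $n+l-k$, where $k$ and $l$ are the left and right costs.
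- **Extension.** $\Gamma,c:[\vec U]^\bullet\vDash M,c\triangleright P\ \mathcal R^n\ N,c\triangleright Q$ for all $\vec U$ and $c\notin M\cup N$.
- **Composition.** If $\Gamma\prec\Gamma_1,\Gamma_2$ and $\Gamma_2\vdash R$, then $\Gamma_1\vDash M\triangleright P\parallel R\ \mathcal R^n\ N\triangleright Q\parallel R$, and likewise with $R$ on the left.

By induction, the Costs clause extends to sequences of reductions. The conventions of Section 4.3 apply to this preorder too.

**Lemma 5.2 (Private Names in Context).** *$\sqsubseteq_{\rm beh}$ is closed under likeness. It contains every amortised typed relation that satisfies the four clauses up to likeness, with Extension checked for just one choice of $c$.*

*Proof.* Close such a relation under likeness and under permutations of whole judgements. The closure satisfies Barbs and Costs by Lemma 4.5.

For Composition, the names of $R$ lie in $\operatorname{dom}\Gamma$. A permutation witnessing likeness therefore fixes $R$, and the composites are alike.

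For Extension, swapping two names outside $\operatorname{dom}\Gamma$ turns an extension by one into an extension by the other. Alike configurations remain alike when extended by a name fresh for both.

So the closure is contained in $\sqsubseteq_{\rm beh}$. Starting from $\sqsubseteq_{\rm beh}$ itself gives the first claim. ∎

### 5.1. Soundness for $\sqsubseteq_{\rm bis}$ and $\sqsubseteq_{\rm bis+}$

**Theorem 5.3 (Soundness).** *Let $\sqsubseteq$ be either bisimilarity. Then $\Gamma\vDash P\sqsubseteq^nQ$ implies $\Gamma\vDash P\sqsubseteq^n_{\rm beh}Q$.*

*Proof.* Define

$$\Gamma\vDash P\parallel R\ \ \mathcal S^n\ \ Q\parallel R\qquad\text{whenever}\qquad\Gamma,\Delta\vDash P\sqsubseteq^nQ\ \text{ and }\ \Delta\vdash R .$$

Both sides are configurations, and $R=\mathsf{nil}$ shows that $\mathcal S$ contains $\sqsubseteq$ up to $\equiv$. Extension follows from Lemma 4.6 for Alloc. Composition follows from Lemma 4.6 for Env, by adding the new process to $R$.

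For Costs, consider a reduction of $P\parallel R$.

- *$P$ reduces alone.* Use the answer of $Q$, leaving $R$ in place.

- *$R$ reduces alone, to $R'$.* By Lemma 4.3(1), observer moves take $\Gamma,\Delta$ to some $\Gamma,\Delta'$ with $\Delta'\vdash R'$. By Lemma 4.6, $\Gamma,\Delta'\vDash P\sqsubseteq^nQ$. So the same step of $R$ is a match, and the credit is unchanged.

- *$R$ sends $\vec d$ on $c$, and continues as $R'$.* By inversion and Lemma 4.6 we may assume $\Delta=\Delta_0,c:[\vec U]^a,\vec d:\vec U$, where $\Delta_0,c:[\vec U]^{a-1}\vdash R'$. The step of $P$ is an In challenge that leaves exactly these assumptions beside Γ. Its answer gives $Q\parallel R\Rightarrow_lQ'\parallel R'$, with the results in $\mathcal S^{n+l}$.

- *$R$ receives $\vec d$ on $c$, and continues as $R'\{\vec d/\vec x\}$.* Similarly we may assume $\Delta=\Delta_0,c:[\vec U]^a$, where $\Delta^-,\vec x:\vec U\vdash R'$ and $\Delta^-=\Delta_0,c:[\vec U]^{a-1}$. The step of $P$ is an Out challenge.

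  In the answer, $Q$ reduces, sends some $\vec e$ on $c$ and becomes $Q_1$, and then $Q_1\rho\Rightarrow Q'$. Here $\vec e\rho=\vec d$, and ρ fixes $\operatorname{dom}(\Gamma,\Delta^-)$. In particular ρ fixes the names of $R'$. Hence $Q\parallel R$ reduces to $Q_1\parallel R'\{\vec e/\vec x\}$, which is alike to $Q_1\rho\parallel R'\{\vec d/\vec x\}$. The latter reduces to $Q'\parallel R'\{\vec d/\vec x\}$. Since $\Delta^-,\vec d:\vec U\vdash R'\{\vec d/\vec x\}$, the results are in $\mathcal S^{n+l}$, where $l$ is the cost of the answer.

For Barbs, the Costs clause lets us assume that $P\parallel R$ already has an unguarded output on $c\in\operatorname{dom}\Gamma$. If it lies in $R$, both sides have it. If it lies in $P$, inversion and Lemma 2.2 show that Out applies. The answer then shows that $Q$ reduces to a process with an unguarded output on $c$. ∎

### 5.2. Full Abstraction of $\sqsubseteq_{\rm beh}$

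We store the observer's permissions in a message, and use the resulting relation directly as a bisimulation.

**Definition 5.4 (Stored Observer).** Write $\Gamma\vDash P\ \mathcal C^n\ Q$ if, for some listing $\vec c:\vec T$ of Γ (names may repeat) and some fresh $s$,

$$s:[\vec T]^\omega\ \vDash\ P\parallel s!\vec c\ \ \sqsubseteq^n_{\rm beh}\ \ Q\parallel s!\vec c .$$

By inversion and Lemma 2.2, $\Gamma\triangleleft P$ and $\Gamma\triangleleft Q$ are then configurations. Moreover

$$\sqsubseteq_{\rm beh}\ \subseteq\ \mathcal C. \tag{5.1}$$

To see this, extend by $s$, subtype its assumption to ω, split it, and compose with $s!\vec c$.

A test reads the stored names into distinct variables $\vec x$. It finishes by consuming a flag on a fresh channel $f$ and storing the new permissions on a fresh channel $r$:

$$\mathsf{done}(\vec u)\ =\ f?.\,r!\vec u .$$

**Lemma 5.5 (Testing).** *Let $\Gamma\vDash P\ \mathcal C^n\ Q$ with listing $\vec c:\vec T$. Suppose $\vec x:\vec T,\ f:[\,]^\omega,\ r:[\vec T']^\omega\vdash t$, and put $R=f!\parallel t\{\vec c/\vec x\}$. Suppose also that*

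$$P\parallel R\Rightarrow_kP'\parallel r!\vec c\,' ,$$

*where $f$ does not occur in the result. Then $Q\parallel R\Rightarrow_lW$ for some $W$ that has no unguarded output on $f$ and satisfies*

$$r:[\vec T']^\omega\vDash P'\parallel r!\vec c\,'\ \sqsubseteq^{n+l-k}_{\rm beh}\ W .$$

*Proof.* Extend the judgement of Definition 5.4 by $f$ and $r$. Compose with $f!\parallel s?\vec x.t$, keeping unrestricted assumptions for $f$ and $r$ in the observer's environment.

On the left, communicate on $s$ and perform the given reductions. Costs provides a matching run on the right, ending in some $W$. By Barbs, $W$ has no barb on $f$.

As $Q$ contains neither $f$ nor $s$, the flag can only have been consumed after the communication on $s$. All earlier steps belong to $Q$, so that communication can be moved to the front. Finally, discard the assumption for $f$ by Composition with $\mathsf{nil}$. ∎

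Call a step of $\prec$ a *unique join* if it joins an affine assumption with a unique one.

**Lemma 5.6 (Transfer).** *In the amended transition system, $\mathcal C$ answers every challenge by Tau, Alloc, Free, In or Out⁺. It also answers every Env challenge consisting of one step other than a unique join.*

*Proof.* Let the challenge lead from $\Gamma\triangleleft P$ to $\Gamma'\triangleleft P'$ at cost $k$. Number the entries of Γ so that those used come first. In a communication, let $\vec x^-$ be $\vec x$ without $x_1$ if $T_1$ is affine, and $\vec x$ otherwise. Let $\vec c^{\,-}$ be the corresponding names. Choose $t$ as follows.

| Challenge | Test $t$ |
|---|---|
| $\tau$ | $\mathsf{done}(\vec x)$ |
| $\mathsf{env}$ | $\mathsf{done}(\vec x')$ |
| $\mathsf{alloc}$ | $\mathsf{alloc}\,y.\,\mathsf{done}(\vec x,y)$ |
| $\mathsf{free}\,c_1$ | $\mathsf{free}\,x_1.\,\mathsf{done}(\vec x\setminus x_1)$ |
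| $c_1?(c_2,\dots,c_m)$ | $x_1!(x_2,\dots,x_m).\,\mathsf{done}(\vec x^-\setminus x_2,\dots,x_m)$ |
| $c_1!\vec d$ | $x_1?\vec y.\,\mathsf{check}.\,\mathsf{done}(\vec x^-,\vec y)$ |

In the second row, $\vec x:\vec T\prec\vec x':\vec T'$ repeats the given step on the variables. This is possible because joining two unrestricted assumptions is a weakening, and each remaining step acts on a single assumption.

In the last row, $\mathsf{check}$ is a nest of conditionals comparing all pairs among $\vec x^-,\vec y$. It continues exactly when they satisfy the same equalities as $\vec c^{\,-},\vec d$, and otherwise becomes $\mathsf{nil}$. All these variables still have assumptions, so the comparisons are well typed.

In each row, the typing rules leave the arguments of $\mathsf{done}$ with the types $\vec T'$ of a listing $\vec c\,':\vec T'$ of $\Gamma'$. The challenge gives $P\parallel R\Rightarrow_kP'\parallel r!\vec c\,'$ up to likeness. Take the run $Q\parallel R\Rightarrow_lW$ of Lemma 5.5.

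The test is a single thread and never sends $f$ or $r$. Since the flag has been consumed, the test has run to its end. The run thus consists of the test's own steps, reductions of $Q$ and, in the last two rows, one communication between them. The test's own cost is that of the corresponding observer move, or zero if there is none.

In the first five rows this run is therefore a weak transition of cost $l$ to $\Gamma'\triangleleft Q'$ with the required label, and $W$ is alike to $Q'\parallel r!\vec c\,'$.

In the last row, $Q$ has sent some $\vec e$ that passes the check. This means precisely that $\vec e\rho=\vec d$ for a permutation ρ fixing $\vec c^{\,-}$. Rule Out⁺ with this ρ gives the required weak transition, and again $W$ is alike to $Q'\parallel r!\vec c\,'$.

In every case, Lemma 5.5 says that $\Gamma'\vDash P'\ \mathcal C^{n+l-k}\ Q'$. ∎

It remains to handle Example 3.2. Interception uses up some of a process's finite capacity to communicate on $d$, and related processes have the same capacity.

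**Lemma 5.7 (Unique Joins).** *Let*

$$\Gamma=\Gamma_0,\ d:[\vec U]^{(\bullet,i+1)},\ d:[\vec U]^1\qquad\text{and}\qquad\Gamma'=\Gamma_0,\ d:[\vec U]^{(\bullet,i)} .$$

*If $\Gamma\vDash P\ \mathcal C^n\ Q$, then $Q\Rightarrow_lQ'$ for some $Q'$ with $\Gamma'\vDash P\ \mathcal C^{n+l}\ Q'$.*

*Proof.* An *exchange* of a process is the firing of an unguarded output on $d$, or of an unguarded input on $d$ with distinct fresh names. Let $h(X)$ be the supremum of the number of exchanges in a sequence of reductions and exchanges starting from $X$.

Suppose $\Theta\triangleleft X$ is a configuration and Θ contains $d:[\vec U]^{(\bullet,j)}$. If $X$ can make an exchange, then $j>0$ by Lemma 2.2. The exchange can then be played by moves covered by Lemma 5.6, lowering $j$ by one. An output is played directly. An input is played after the observer allocates the fresh names and subtypes their assumptions to $\vec U$. This has two consequences.

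- **(a)** $h(X)\le j$, by Lemma 4.3.
- **(b)** If $\Theta\vDash X\ \mathcal C\ Y$ at any credit, then $h(X)=h(Y)$. Indeed, Lemma 5.6 answers such a sequence from either side by a sequence with equally many exchanges.

Now let $x_1$ and $x_2$ stand for the unique and the affine assumption, and take

$$t\ =\ \mathsf{alloc}\,\vec z.\ \bigl(\,f!\ \parallel\ x_2!\vec z.\,f?\ \parallel\ x_1?\vec y.\,\mathsf{done}(\vec x\setminus x_2)\,\bigr).$$

The new channels $\vec z$ are given the types $\vec U$ by subtyping. The input lowers the index of $x_1$ to $i$, so the test stores a listing $\vec c\,':\vec T'$ of $\Gamma'$.

Beside $P$, let the two threads communicate with each other and consume both flags. This reaches $P\parallel r!\vec c\,'$ at cost $|\vec z|$.

In the run given by Lemma 5.5, both flags are also consumed, so both threads finish. That run therefore ends in $Q'\parallel r!\vec c\,'$ for some $Q'$. The allocations of $\vec z$ cancel, giving

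$$\Gamma'\vDash P\ \mathcal C^{n+l}\ Q' ,$$

where $l$ is the cost of the steps of $Q$. Applying (a) and (b) under Γ and under $\Gamma'$, we get

$$h(Q)=h(P)=h(Q')<\infty .$$

If the two threads did not communicate with each other, each communicated with $Q$. Then $Q$ reached $Q'$ by reductions and two exchanges, so $h(Q)\ge h(Q')+2$, a contradiction. Hence they communicated with each other, and $Q\Rightarrow_lQ'$. ∎

**Theorem 5.8 (Full Abstraction).** *$\Gamma\vDash P\sqsubseteq^n_{\rm beh}Q$ if and only if $\Gamma\vDash P\sqsubseteq^n_{\rm bis+}Q$.*

*Proof.* An Env challenge is a finite chain of single steps. Answer these in turn by Lemmas 5.6 and 5.7. The Env move followed by all the resulting reductions answers the whole challenge. Lemma 5.6 covers every other challenge, so $\mathcal C$ is a bisimulation. With (5.1) and Theorem 5.3,

$$\sqsubseteq_{\rm beh}\ \subseteq\ \mathcal C\ \subseteq\ \sqsubseteq_{\rm bis+}\ \subseteq\ \sqsubseteq_{\rm beh}$$

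at each environment and credit. ∎

## 6. Revisiting the Case Study

### 6.1. Proving Incompleteness of the Original Rule

**Proposition 6.1 (Counterexample).** *Let $U=\mu X.[X]^1$ and $M=\{c,d\}$. Then*

$$c:U\ \vDash\ M\triangleright c!c\ \sqsubseteq^0_{\rm beh}\ M\triangleright c!d ,$$

*but these systems are not related by $\sqsubseteq^n_{\rm bis}$ for any $n$.*

*Proof.* The processes are typed by $c:U,c:U$ and by $c:U,d:U$. Both environments are consistent with the observer's $c:U$.

The left side has a transition labelled $c!c$. The right side has no reductions, and a permutation fixing $c$ cannot send $d$ to $c$. So it has no answer under the original rules.

Now consider the amended rules. At credit $0$, relate every configuration to itself. Also relate $c!c$ to $c!d$ whenever the observer has no assumption for $d$ and at most the single assumption $c:U$ for $c$.

Observer moves preserve this condition, since an affine assumption cannot be split. The only other challenge is the output, which spends the last assumption for $c$. Neither $c$ nor $d$ is then in $\operatorname{dom}\Gamma^-$. Thus Out⁺ gives both sides the same labels and target environments, and both reach $\mathsf{nil}$. The relation is a bisimulation up to likeness, and Theorem 5.3 applies. ∎

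In [4], the failure occurs in the Action Cost-Definability lemma. For an affine subject $c$, its test for the output of a new name also accepts the output of $c$ itself.

### 6.2. Proving Completeness of the Original Rule

**Definition 6.2 (Plain Types).** A type $[\vec U]^a$ is *self-carrying* if some $U_j$ equals $[\vec U]^b$ with $b\notin\{(\bullet,0),(\bullet,1)\}$. A type is *plain* if no self-carrying type occurs in its unfolding. An environment is plain if all its types are.

Plainness does not depend on the outermost attribute. Non-recursive types are plain, and so is the buffer type $\mu X.[T,X]^{(\bullet,1)}$ of [4] when $T$ is plain.

**Theorem 6.3 (Full Abstraction, Original Rules).** *If Γ is plain, then $\Gamma\vDash P\sqsubseteq^n_{\rm beh}Q$ if and only if $\Gamma\vDash P\sqsubseteq^n_{\rm bis}Q$.*

*Proof.* Call a configuration plain if each name shared by the observer and the process has a plain type in the observer's environment. The original transitions preserve this property. Names become shared only by communication, at an object type of a shared channel. Object types change only by revision, and a revised name is not shared, by Lemma 2.2.

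In a plain configuration, no output transition carries its own subject $c$. Otherwise there would be three assumptions for $c$: the observer's $c:[\vec U]^a$, one for the subject, and $c:U_j$ for the payload. Lemma 2.2 would force $U_j=[\vec U]^b$ with $b\notin\{(\bullet,0),(\bullet,1)\}$.

We show that $\sqsubseteq_{\rm bis+}$, restricted to plain configurations, is a bisimulation for the original rules. Only output challenges need attention. Let such a challenge, under an environment Θ, have label $c!\vec d$. Its amended answer sends some $\vec e$, with $\vec e\rho=\vec d$ and ρ fixing $\operatorname{dom}\Theta^-$.

Since $c$ occurs in neither $\vec d$ nor $\vec e$, some permutation $\rho'$ fixes $\operatorname{dom}\Theta=\operatorname{dom}\Theta^-\cup\{c\}$ and satisfies $\vec e\rho'=\vec d$. Ren with $\rho'$, followed by Out, gives the same label and target environment, and an alike result. So the answer exists under the original rules.

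Theorems 5.8 and 5.3 complete the proof. ∎

## 7. Related Work

The calculus, the preorders and the theorem are due to Francalanza, DeVries and Hennessy [4]. Theirs is the closest work, and we know of no later proof or correction of the theorem. The type system, its subject reduction property and the simultaneous decrement in Lemma 2.2 come from [3].

Amortised bisimulation originates with Kiehn and Arun-Kumar [8] and with Lüttgen and Vogler [9]. Hennessy [6] gave a contextual characterisation in a costed π-calculus.

Tests with a failure barb, which return the observer's knowledge on a fresh channel, belong to the method of Hennessy and Rathke [7, 5]. Our tests adapt those of [4]. Keeping acquired names inside the tester throughout the proof is familiar from characterisations of barbed equivalence [10]. Lemma 4.6 is a costed form of the stuttering argument known as the X-property of weak bisimilarity [2].

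The typing of matching in [7] lets a context combine the capabilities of equal names. The present type system has no such rule, which is why Lemma 5.7 is needed. In [4] this issue falls within the contextuality clause of the Extrusion Lemma, which is left to standard techniques. Here extrusion, in the form $\mathcal C\subseteq{\sqsubseteq_{\rm beh}}$, is a consequence of the theorem.

Boreale and Sangiorgi [1] study the general effect on bisimulation of an observer's inability to compare names. Proposition 6.1 is an instance of that phenomenon caused by affinity.

## 8. Conclusion

We have given a direct proof of full abstraction for the resource π-calculus. The contributions are:

1. A soundness proof that examines only reductions, with observer moves handled uniformly by Lemma 4.6.
2. A completeness proof by a single coinduction and one testing lemma, including a counting argument for joined permissions.
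3. A counterexample to the unrestricted published statement, together with a proof of that statement for plain environments and of its amended form for all environments.

### Future Work

The counting argument relies on a unique permission bounding the interference that a process can cause. It would be useful to know whether it extends to fractional permissions, or to separate input and output capabilities.
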